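\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\PX}{\mathcal P_X}
\newcommand{\QX}{\mathcal Q_X}
\newcommand{\step}[1]{\par\smallskip\underline{\emph{Step #1.}}}

\begin{document}

\title{Generation of $C_0$-sequentially equicontinuous semigroups:\\
a proof by finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
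\maketitle

\begin{abstract}
We give a short, self-contained proof of the Hille--Yosida theorem of Federico
and Rosestolato for $C_0$-sequentially equicontinuous semigroups on locally
convex spaces. The semigroup is obtained from the powers of the resolvent by
means of two telescoping sums and the triangle inequality. The construction
uses no power series, no vector-valued integral, no product rule and no
topology on spaces of operators. It also yields Euler's formula, and hence the
uniqueness of the semigroup.

\vskip 5pt
\noindent\textbf{Keywords:} Hille--Yosida theorem, sequential equicontinuity,
Euler's formula.

\vskip 5pt
\noindent\textbf{AMS 2020 subject classification:} 47D06, 46A03.
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the generation
theorem for $C_0$-sequentially equicontinuous semigroups, due to Federico and
Rosestolato \cite[Theorem 3.38]{FR}. On a sequentially complete locally convex
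space, the theorem identifies the generators of such semigroups. They are the
sequentially closed, sequentially densely defined operators $A$ for which,
along some sequence $\lambda_n\to+\infty$, the powers of
$J_n\coloneqq\lambda_n(\lambda_n-A)^{-1}$ form a sequentially equicontinuous
family.

In Banach spaces the result goes back to Hille \cite{Hille} and Yosida
\cite{Yosida48}. It was later extended to equicontinuous semigroups on locally
convex spaces (\cite[Ch.\ IX]{Yosida80}) and to bi-continuous semigroups
(\cite{Kuehnemund}); see \cite{BF,Kraaij,KS} for more recent work. The proof in
\cite{FR} follows Yosida and obtains the semigroup as the limit of
$e^{tAJ_n}$. Since the operators are only sequentially continuous, it first
develops a topology on the space of such operators, a completeness theorem for
that topology, a calculus of power series and a product rule for derivatives.

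Our proof dispenses with all of this and rests on the following observation.
Regard $J_n^k$ as an evolution of duration $s=k/\lambda_n$. For $x$ in the
domain of $A$, a telescoping sum gives
\[
J_n^kx=x+sAx+o(s)\qquad\text{as }s\to0,\ \text{uniformly in }n\text{ and }k.
\]
To compare two powers $J_n^k$ and $J_m^l$ of nearly equal duration, we cut each
into the \emph{same number} $N$ of equal blocks, up to a negligible remainder.
For large $n$ and $m$, the two kinds of block differ at $x$ by $o(1/N)$. They
commute, so by a second telescoping sum their $N$-th powers differ at $x$ by
$N\cdot o(1/N)$, which tends to $0$. This produces the semigroup. The expansion
above passes to the limit and shows that the derivative at $t=0$ is $Ax$.

The ingredients are classical. Approximation by powers of the resolvent is
Hille's idea, and powers with unrelated step sizes are compared by Crandall and
Liggett \cite{CL}. Telescoping a difference of $N$-th powers is familiar from
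Lie's product formula, the Lax--Richtmyer theorem \cite{LR}, Trotter's proof of
the central limit theorem \cite{Trotter} and Feller's treatment of convolution
semigroups \cite[Ch.\ IX]{Feller}. Our contribution is to apply it to blocks of
resolvents, so that a first order expansion is the only estimate needed. We are
not aware of an earlier proof of the Hille--Yosida theorem along these lines.
For the easier, converse implication we use the usual Laplace transform
argument.

The note is organized as follows. Section \ref{sec:not} fixes the notation. In
Section \ref{sec:main} we first prove a lemma on seminorms (Lemma
\ref{lem:sup}) and the necessary conditions on a generator (Proposition
\ref{prop:nec}). We then carry out the block argument (Proposition
\ref{prop:cauchy}) and deduce the generation theorem (Theorem \ref{th:main})
and uniqueness (Corollary \ref{cor:euler}). We close by comparing the proof
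with the known ones. No result of \cite{FR}, or of semigroup theory in general,
is used in the proofs.

\section{Notation}\label{sec:not}

\begin{enumerate}[(N1)]
\itemsep=0mm
\item $\N\coloneqq\{0,1,2,\ldots\}$ and $\R^+\coloneqq[0,+\infty)$. The integer
part of $s$ is $\lfloor s\rfloor$.
\item $X$ is a Hausdorff locally convex space, whose topology is defined by the
family of seminorms $\PX$. All operators are linear.
\item $\QX$ is the set of all seminorms $p$ on $X$ that are sequentially
continuous, that is, $p(x_j)\to0$ whenever $x_j\to0$. Thus $\PX\subset\QX$.
\item For $A\colon\D(A)\subset X\to X$, we write $\rho_0(A)$ for the set of
$\lambda\in\R$ such that $\lambda-A\colon\D(A)\to X$ is bijective and its
inverse $R(\lambda,A)$ is sequentially continuous.
\item $A$ is \emph{sequentially closed} if its graph contains the limits of its
convergent sequences. $\D(A)$ is \emph{sequentially dense} if every $x\in X$ is
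the limit of a sequence in $\D(A)$.
\end{enumerate}
Limits with respect to a real parameter can be tested along sequences, so they
are preserved by sequentially continuous maps. We use this without comment.

\section{$C_0$-sequentially equicontinuous semigroups and their generators}
\label{sec:main}

\subsection{Sequential equicontinuity and seminorms}

\begin{Definition}
A non-empty family $\mathcal F$ of operators $X\to X$ is \emph{sequentially
equicontinuous} if $\sup_{F\in\mathcal F}p(Fx_j)\to0$ whenever $p\in\PX$ and
$x_j\to0$.
\end{Definition}

The next lemma, a variant of \cite[Proposition 2.2]{KS}, replaces the operator
norm bounds of the Banach space theory.

\begin{Lemma}\label{lem:sup}
If $\mathcal F$ is sequentially equicontinuous and $p\in\QX$, then
$p_{\mathcal F}(x)\coloneqq\sup_{F\in\mathcal F}p(Fx)$ defines an element of
$\QX$.
\end{Lemma}

\begin{proof}
If $x_j\to0$ and $F_j\in\mathcal F$, then $F_jx_j\to0$, so $p(F_jx_j)\to0$.
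Taking $x_j=x/j$, we see that $p(F_jx)\geq j$ cannot hold for all $j\geq1$.
Hence $p_{\mathcal F}$ is finite, and is therefore a seminorm. Given any
$x_j\to0$, choose $F_j$ with $p_{\mathcal F}(x_j)\leq2p(F_jx_j)$ to get
$p_{\mathcal F}(x_j)\to0$.
\end{proof}

\subsection{The generator and its resolvent}

\begin{Definition}
A \emph{$C_0$-sequentially equicontinuous semigroup} is a sequentially
equicontinuous family $T=\{T_t\}_{t\in\R^+}$ such that $T_0=I$,
$T_{t+s}=T_tT_s$ for $t,s\in\R^+$, and $T_tx\to x$ as $t\to0^+$ for every
$x\in X$. Its \emph{generator} is
$Ax\coloneqq\lim_{h\to0^+}(T_hx-x)/h$, defined wherever the limit exists in
$X$.
\end{Definition}

The orbits of $T$ are bounded and uniformly continuous. Indeed, for $p\in\PX$
we have $p_T\in\QX$ by Lemma \ref{lem:sup}, and
\begin{equation}\label{eq:orbit}
p(T_tx)\leq p_T(x),\qquad p(T_tx-T_sx)\leq p_T(T_{|t-s|}x-x).
\end{equation}
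The generation theorem of \cite{FR} is stated under the following standing
hypothesis on semigroups (\cite[Assumption 3.16]{FR}). Example \ref{ex} shows
that it cannot be omitted.

\begin{Assumption}\label{ass:int}
The improper Riemann integral $\int_0^{+\infty}e^{-\lambda t}T_tx\,dt$ exists
in $X$ whenever $\lambda>0$ and $x\in X$.
\end{Assumption}

\begin{Remark}\label{rem:int}
The assumption is automatic when $X$ is sequentially complete. By uniform
continuity of the integrand, Riemann sums on $[0,a]$ with mesh tending to $0$
form a Cauchy sequence. By \eqref{eq:orbit}, the integral over $[a,b]$ has
$p$-seminorm at most $\lambda^{-1}e^{-\lambda a}p_T(x)$, so the improper
integral converges as well.
\end{Remark}

\begin{Proposition}\label{prop:nec}
Let $A$ generate a $C_0$-sequentially equicontinuous semigroup $T$ satisfying
Assumption \ref{ass:int}. Then $A$ is sequentially closed, $\D(A)$ is
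sequentially dense, $(0,+\infty)\subset\rho_0(A)$, and
$\{(\lambda R(\lambda,A))^k\}_{\lambda>0,\,k\in\N}$ is sequentially
equicontinuous.
\end{Proposition}

\begin{proof}
Let $p\in\PX$ and $\lambda>0$, and call $R_\lambda x$ the integral in
Assumption \ref{ass:int}. Since $p(\lambda R_\lambda x)\leq p_T(x)$, the
operator $R_\lambda$ is sequentially continuous. The integral is an iterated
limit of sequences of Riemann sums, so $T_hR_\lambda=R_\lambda T_h$. It follows
that $p_T(\lambda R_\lambda x)\leq\sup_{h\geq0}p_T(T_hx)=p_T(x)$, and by
iteration
\begin{equation}\label{eq:powers}
p((\lambda R_\lambda)^kx)\leq p_T(x)\qquad\forall k\in\N.
\end{equation}
A change of variable gives, as $h\to0^+$,
\[
\frac{T_h-I}{h}R_\lambda x=R_\lambda\frac{T_h-I}{h}x
=\frac{e^{\lambda h}-1}{h}R_\lambda x
-\frac{e^{\lambda h}}{h}\int_0^he^{-\lambda t}T_tx\,dt
\longrightarrow\lambda R_\lambda x-x.
\]
Thus $R_\lambda X\subset\D(A)$, $(\lambda-A)R_\lambda=I$ on $X$, and
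$R_\lambda(\lambda-A)=I$ on $\D(A)$. So $\lambda\in\rho_0(A)$,
$R(\lambda,A)=R_\lambda$, and \eqref{eq:powers} gives the sequential
equicontinuity.

The domain is sequentially dense because, by dominated convergence,
\[
p(nR_nx-x)\leq\int_0^{+\infty}e^{-s}p(T_{s/n}x-x)\,ds\longrightarrow0.
\]
Finally, if $\D(A)\ni x_j\to x$ and $Ax_j\to y$, then
$x=\lim_jR_1(x_j-Ax_j)=R_1(x-y)$. Hence $x\in\D(A)$ and $Ax=y$.
\end{proof}

\subsection{Powers of the resolvent}\label{sub:powers}

In this subsection no semigroup is given, and $A\colon\D(A)\subset X\to X$ is
an operator subject to the following hypothesis.

\begin{Assumption}\label{ass:HY}
$\D(A)$ is sequentially dense, and there are positive numbers
$\lambda_n\in\rho_0(A)$, with $\lambda_n\to+\infty$, such that
$\{J_n^k\}_{n,k\in\N}$ is sequentially equicontinuous, where
$J_n\coloneqq\lambda_nR(\lambda_n,A)$.
\end{Assumption}

For $p\in\QX$ we put
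\[
p'(x)\coloneqq\sup_{n,k\in\N}p(J_n^kx),\qquad p''\coloneqq(p')'.
\]
Then $p\leq p'$, and $p',p''\in\QX$ by Lemma \ref{lem:sup}. The definition of
$J_n$ gives
\begin{equation}\label{eq:AJ}
AJ_n=\lambda_n(J_n-I)\ \text{ on }X,\qquad
J_nA=\lambda_n(J_n-I)\ \text{ on }\D(A).
\end{equation}
If $F\colon X\to X$ preserves $\D(A)$ and commutes with $A$ there, then
$(\lambda_n-A)FJ_n=\lambda_nF$, so $F$ commutes with $J_n$. In particular, the
operators $J_n$ commute with one another.

\begin{Lemma}\label{lem:taylor}
For $p\in\QX$, $x\in X$ and $\delta>0$, set
\[
\omega_p(x,\delta)\coloneqq
\sup\{p(J_n^kx-x)\colon n,k\in\N,\ k/\lambda_n\leq\delta\}.
\]
\begin{enumerate}[(i)]
\item For every $x\in X$, $\omega_p(x,\delta)\to0$ as $\delta\to0^+$.
\item If $x\in\D(A)$ and $k/\lambda_n\leq\delta$, then
$p\big(J_n^kx-x-\frac{k}{\lambda_n}Ax\big)\leq\delta\,\omega_p(Ax,\delta)$.
\end{enumerate}
\end{Lemma}

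\begin{proof}
By \eqref{eq:AJ}, we have the telescoping sum
\begin{equation}\label{eq:tel1}
J_n^ky-y=\frac1{\lambda_n}\sum_{i=1}^kJ_n^iAy\qquad\forall y\in\D(A).
\end{equation}
Hence $\omega_p(x,\delta)\leq2p'(x-y)+\delta p'(Ay)$ for every $y\in\D(A)$. By
sequential density, $p'(x-y)$ can be made arbitrarily small, which proves (i).
For (ii), note that by \eqref{eq:tel1} the vector to be estimated equals
$\lambda_n^{-1}\sum_{i=1}^k(J_n^iAx-Ax)$.
\end{proof}

\begin{Proposition}\label{prop:cauchy}
If $k_n\in\N$ and $k_n/\lambda_n\to t\in\R^+$, then $\{J_n^{k_n}x\}_{n\in\N}$
is a Cauchy sequence for every $x\in X$.
\end{Proposition}

\begin{proof}
Fix $p\in\PX$ and let
$d(x)\coloneqq\limsup_{n,m\to+\infty}p(J_n^{k_n}x-J_m^{k_m}x)$. Since
$d(x)\leq d(y)+2p'(x-y)$, it is enough to show that $d(x)=0$ for $x\in\D(A)$.

Fix an integer $N\geq1$, and put $a_n\coloneqq\lfloor k_n/N\rfloor$ and
$P_n\coloneqq J_n^{a_n}$. As $0\leq k_n-Na_n<N$, identity \eqref{eq:tel1} gives
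\begin{equation}\label{eq:rem}
p(J_n^{k_n}x-P_n^Nx)\leq\frac{N}{\lambda_n}\,p'(Ax)\longrightarrow0
\qquad\text{as }n\to+\infty.
\end{equation}
Since $P_n$ and $P_m$ commute,
\begin{equation}\label{eq:tel2}
p(P_n^Nx-P_m^Nx)
=p\Big(\sum_{i=0}^{N-1}P_n^iP_m^{N-1-i}(P_nx-P_mx)\Big)
\leq Np''(P_nx-P_mx).
\end{equation}
Now $a_n/\lambda_n\to t/N<\delta\coloneqq(t+1)/N$. So, for large $n$ and $m$,
Lemma \ref{lem:taylor}(ii) yields
\[
p''(P_nx-P_mx)\leq
\Big|\frac{a_n}{\lambda_n}-\frac{a_m}{\lambda_m}\Big|\,p''(Ax)
+2\delta\,\omega_{p''}(Ax,\delta),
\]
and the first term on the right vanishes as $n,m\to+\infty$. Altogether,
\[
d(x)\leq2(t+1)\,\omega_{p''}\Big(Ax,\frac{t+1}{N}\Big).
\]
Letting $N\to+\infty$, we obtain $d(x)=0$ from Lemma \ref{lem:taylor}(i).
\end{proof}

\subsection{The generation theorem}\label{sub:gen}

\begin{Theorem}[{\cite[Theorem 3.38]{FR}}]\label{th:main}
For an operator $A\colon\D(A)\subset X\to X$, statement (i) below implies
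statement (ii). When $X$ is sequentially complete, the two are equivalent.
\begin{enumerate}[(i)]
\item $A$ generates a $C_0$-sequentially equicontinuous semigroup satisfying
Assumption \ref{ass:int}.
\item $A$ is sequentially closed, $\D(A)$ is sequentially dense, and
$\{(\lambda_nR(\lambda_n,A))^k\}_{n,k\in\N}$ is sequentially equicontinuous for
some sequence $\lambda_n\to+\infty$ in $\rho_0(A)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii). This is contained in Proposition \ref{prop:nec}.

(ii)$\Rightarrow$(i). Let $X$ be sequentially complete. After finitely many
$\lambda_n$ are discarded, Assumption \ref{ass:HY} holds. Throughout,
$p\in\PX$.

\step{1} We construct the semigroup. By Proposition \ref{prop:cauchy}, we can
define
\begin{equation}\label{eq:euler}
T_tx\coloneqq\lim_{n\to+\infty}J_n^{k_n}x,\qquad
\text{where }k_n/\lambda_n\to t.
\end{equation}
The limit does not depend on $\{k_n\}$, because two choices can be merged by
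using one for even $n$ and the other for odd $n$. Clearly $T_t$ is linear,
$T_0=I$, and $p(T_tx)\leq p'(x)$, so $T$ is sequentially equicontinuous. If
also $l_n/\lambda_n\to s$, then
\[
p(J_n^{k_n+l_n}x-J_n^{k_n}T_sx)\leq p'(J_n^{l_n}x-T_sx)\longrightarrow0,
\]
whence $T_{t+s}=T_tT_s$.

\step{2} We pass to the limit in Lemma \ref{lem:taylor}. Taking $\delta=t>0$
and $k=\lfloor t\lambda_n\rfloor$, we get
\[
p(T_tx-x)\leq\omega_p(x,t)\quad\forall x\in X,\qquad
p\Big(\frac{T_tx-x}{t}-Ax\Big)\leq\omega_p(Ax,t)\quad\forall x\in\D(A).
\]
Both bounds tend to $0$ with $t$. So $T$ is a $C_0$-sequentially equicontinuous
semigroup, and its generator $B$ extends $A$. Assumption \ref{ass:int} holds by
Remark \ref{rem:int}.

\step{3} We show that $\D(B)\subset\D(A)$. The operator $J_0$ is sequentially
continuous, so it commutes with $T_t$ by \eqref{eq:euler}. For $x\in\D(B)$,
Step 2 and \eqref{eq:AJ} then give
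\[
J_0Bx=\lim_{h\to0^+}\frac{T_hJ_0x-J_0x}{h}=AJ_0x=\lambda_0(J_0x-x).
\]
Therefore $x=J_0(x-\lambda_0^{-1}Bx)\in\D(A)$.
\end{proof}

Sequential closedness was not used in the proof of (ii)$\Rightarrow$(i). The
block argument also gives the uniqueness theorem \cite[Theorem 3.25]{FR}, for
which completeness is not needed.

\begin{Corollary}\label{cor:euler}
Let $A$ satisfy Assumption \ref{ass:HY}, as it does under either statement of
Theorem \ref{th:main}. If $S$ is a $C_0$-sequentially equicontinuous semigroup
with generator $A$, then $J_n^{k_n}x\to S_tx$ whenever $x\in X$ and
$k_n/\lambda_n\to t\in\R^+$. In particular, there is at most one such
semigroup.
\end{Corollary}

\begin{proof}
Each $S_s$ is sequentially continuous, so it preserves $\D(A)$ and commutes
with $A$, hence with $J_n$. Let $p\in\PX$ and $x\in\D(A)$. In \eqref{eq:tel2}
we may replace $P_m$ by $S_{t/N}$ and $p''$ by $q\coloneqq(p')_S\in\QX$.
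Together with \eqref{eq:rem} and Lemma \ref{lem:taylor}(ii), this gives
\[
\limsup_{n\to+\infty}p(J_n^{k_n}x-S_tx)\leq
(t+1)\,\omega_q\Big(Ax,\frac{t+1}N\Big)+q\big(N(S_{t/N}x-x)-tAx\big).
\]
The right-hand side tends to $0$ as $N\to+\infty$. The convergence extends to
all $x\in X$ by sequential density, since
$p(J_n^{k_n}z-S_tz)\leq p'(z)+p_S(z)$ for every $z\in X$.
\end{proof}

\begin{Example}\label{ex}
Without Assumption \ref{ass:int}, the implication (i)$\Rightarrow$(ii) fails.
Let $X=C_c(\R)$ with the sup-norm, and let $T_tf\coloneqq f(\cdot+t)$. Every
$f\in\D(A)$ has the continuous right derivative $Af$, so it is of class $C^1$
and $\int_\R e^{-\lambda s}(\lambda f-Af)(s)\,ds=0$ for all $\lambda\in\R$.
Hence $\lambda-A$ is never onto, and $\rho_0(A)=\emptyset$.
\end{Example}

\subsection{Relationship with other proofs}

In a Banach space with $\|J_n^k\|\leq M$, one can read $M\|\cdot\|$ and
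$M^2\|\cdot\|$ for $p'$ and $p''$. Subsections \ref{sub:powers} and
\ref{sub:gen} then prove the sufficiency part of the classical theorem. We
therefore compare them with the Banach space proofs as well.

\begin{enumerate}[(1)]
\item \emph{Yosida's method} (\cite{Yosida48}, \cite[Ch.\ IX]{Yosida80},
\cite{FR,Kraaij}). One defines $e^{tAJ_n}$ by a series, proves the exponential
law, differentiates $s\mapsto e^{(t-s)AJ_n}e^{sAJ_m}x$ and integrates the
result. The generator is identified by a limit under the integral sign and an
appeal to the converse implication. In \cite{FR} this takes Propositions 3.8,
3.9, 3.33, 3.35 and 3.37, Lemmas 3.24 and 3.34, and a proof in seven steps.
Here the approximating operators are those given in the hypothesis, the finite
sums \eqref{eq:tel1} and \eqref{eq:tel2} replace the calculus, and the two
implications are independent.

\item \emph{Hille's method} (\cite{Hille}, \cite[Ch.\ IX, \S1.2]{Kato}; see
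\cite[\S3.5]{CG} for a version based on Euler polygonals). It uses
$(I-\frac tnA)^{-n}$, so the resolvent bounds must first be extended from the
sequence $\{\lambda_n\}$ to a half-line. Convergence comes from a second order
estimate on $\D(A^2)$. We need neither the extension nor $A^2$.

\item \emph{The method of Crandall and Liggett} (\cite{CL}). This is the
closest to ours, since it also compares $J_n^k$ with $J_m^l$ directly. It
derives a two-index recursion from the resolvent identity and estimates the
resulting binomial sums. This gives a rate of convergence and covers nonlinear
operators. Our argument does not cover them, because it uses linearity and
commutativity to avoid the recursion.

\item \emph{Transform methods.} These pass through representations of the
convolution algebra $L^1(\R^+)$ (\cite{Kisynski}) or through the frequency
domain (\cite{Malinen}, where the resolvent bound is also imposed only along a
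sequence). Our construction involves no transform.

\item \emph{Reduction to a known generation theorem.} Sequential equicontinuity
coincides with equicontinuity on C-sequential spaces (\cite[Theorem 2.3]{KS}),
and in general one can pass to the topology defined by $\QX$ (cf.\
\cite{Webb}). Similarly, the bi-continuous case can be derived from the Banach
space case (\cite{BF}). Such reductions leave the construction of the semigroup
to the theorem being quoted. Here that construction is carried out in full.
\end{enumerate}

\end{document}
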